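\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Strongly minimal reducts of valued fields via slopes at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\acl}{acl}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Kowalski and Randriambololona: in characteristic $0$, a non-locally modular strongly minimal reduct of an algebraically closed valued field which defines addition has the same definable sets as the pure field. The proof uses neither analytic functions nor the group configuration.
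\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

Zilber conjectured that a field can be interpreted in every strongly minimal structure which is not locally modular. This fails in general \cite{Hr93}, but it is true for many structures coming from geometry. Extending work of Martin \cite{Mar} and of Rabinovich and Zilber, Marker and Pillay \cite{MaPi} showed that a non-locally modular reduct of the complex field which defines addition also defines multiplication. Kowalski and Randriambololona \cite{KR} generalized this to valued fields, and our aim is to give an elementary proof of their theorem.

Throughout, ``definable'' allows parameters. A \emph{reduct} of a structure is a structure on the same universe whose basic relations are definable in the original one. Valuations are non-trivial, and the value group and the residue characteristic are arbitrary.

\begin{theorem}[Kowalski--Randriambololona]\label{main}
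Let $\bK=(K,+,\cdot,\cO_K)$ be an algebraically closed valued field of characteristic $0$. Let $\cK$ be a strongly minimal, non-locally modular reduct of $\bK$ in which $+$ is definable. Then $\cK$ and $(K,+,\cdot)$ have the same definable sets. In particular, they are bi-interpretable.
\end{theorem}

The proof in \cite{KR} moves to a complete model, detects tangency of curves by non-Archimedean analysis, and obtains an abstract field from Hrushovski's field configuration. To get back to $(K,+,\cdot)$, it uses the classification of the fields interpretable in $\bK$, the description of the one-dimensional groups definable in algebraically closed fields, and Hrushovski's theorem on expansions which preserve algebraic closure \cite{Hr92}. The later and more general results of Hasson, Onshuus and Pinzon \cite{HOP} and of Castle, Hasson and Ye \cite{CHY} also rest on tangency and the group configuration.

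We need none of these tools, and we do not use the Marker--Pillay theorem. Instead of tangent directions we consider asymptotic directions, which we call \emph{slopes}. The argument has three steps.
\begin{enumerate}
\item Since $\cK$ is not locally modular, its plane curves have many slopes.
\item A bounded $\cK$-definable function has finite image. This gives a Liouville theorem: a $\cK$-definable function without poles is a polynomial near infinity.
\item Adding up the points in which a curve meets a moving line of fixed direction gives a function without poles. It follows that every slope is algebraic over the field of $\cK$-definable scalars.
\end{enumerate}
So there are many definable scalars, and this defines multiplication on $K$ itself. A second application of the Liouville theorem shows that $\cK$ defines nothing beyond the field.

\begin{remark}
Several ideas are borrowed.
\begin{enumerate}
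\item The sum in the third step is the one in Newton's classical theorem on diameters of algebraic curves.
\item Extracting linear maps from the behaviour of $f(x+s)-f(x)$ at infinity is a familiar method for ordered structures, see \cite{MPP} and \cite{MiSt}.
\item The reduction to unary functions in Section \ref{secbi} is known \cite{Hr92}; we include a proof. For the o-minimal counterparts of that section, see \cite{Ma90} and \cite{PeSt}.
\end{enumerate}
\end{remark}

Section \ref{secprel} contains the background on valued fields and Puiseux series. Theorem \ref{main} is proved in Section \ref{secproof}, and Section \ref{secbeyond} comments on the scope of the method.

\section{Preliminaries on valued fields}\label{secprel}

Let $\bK$ be as in Theorem \ref{main}, with valuation $|\cdot|$ written multiplicatively. A subset of $K$ is \emph{bounded} if it lies in $c\cO_K$ for some $c\in K$. Since the valuation is non-trivial, no cofinite set is bounded. A function $K\to K$ \emph{has no poles} if it maps bounded sets to bounded sets.

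\begin{theorem}[Robinson, see Theorem 7.1 in \cite{HHM}]\label{qe}
The theory of algebraically closed valued fields eliminates quantifiers in the language of rings with the relation $|a|\leqslant|b|$. In particular, it is model complete.
\end{theorem}

\begin{lemma}\label{curve}
\begin{enumerate}
\item If $X\subseteq K^2$ is $\bK$-definable and has finite vertical sections, then some non-zero polynomial vanishes on $X$.
\item Let $G(U,T)\in K[U,T]$ be monic in $U$. As $t$ ranges over a bounded set, the roots of $G(U,t)$ stay in a bounded set.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), write $X$ as a Boolean combination of conditions $|p_1|\leqslant|p_2|$, and let $H$ be the product of the non-zero polynomials which occur. On $\{H\neq0\}$ the truth value of each condition is locally constant in the valuation topology. So $X\cap\{H\neq 0\}$ is open. Having finite vertical sections, it is empty.

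For (2), the ultrametric inequality shows that a root $u$ of $U^d+c_1U^{d-1}+\dots+c_d$ satisfies $|u|\leqslant\max(1,|c_1|,\ldots,|c_d|)$.
\end{proof}

We will work in the field of formal Puiseux series at infinity,
$$P:=\bigcup_{n\geqslant1}K((x^{-1/n})).$$

\begin{theorem}[Newton--Puiseux, see Chapter IV, \S3 in \cite{Wa}]\label{puiseux}
The field $P$ is algebraically closed.
\end{theorem}

The \emph{degree} of a non-zero series is its largest exponent, the corresponding term is its \emph{leading term}, and $\deg0=-\infty$. Let $\fm$ be the set of series of negative degree. Then $\cO_P:=\cO_K+\fm$ is a valuation ring of $P$ with $\cO_P\cap K=\cO_K$. By Theorems \ref{qe} and \ref{puiseux},
$$\bP:=(P,+,\cdot,\cO_P)$$
is an elementary extension of $\bK$. Thus a $\bK$-definable set $X$ has a set of $P$-points $X(P)$, and a $\bK$-definable function $f:K\to K$ has a value $f(x)\in P$. The letter $x$ always denotes this particular element of $P$.

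\begin{lemma}\label{infinity}
If $D\subseteq K$ is $\bK$-definable and $x\in D(P)$, then $K\setminus D$ is bounded.
\end{lemma}
\begin{proof}
If $p\in K[T]$ has leading term $cT^k$, then $|p(a)|=|c||a|^k$ for all $a\in P$ with $|a|$ above some bound in $|K|$. Hence each condition $|p_1(a)|\leqslant|p_2(a)|$ has constant truth value for $|a|$ above some bound in $|K|$. By Theorem \ref{qe}, so does the condition $a\in D(P)$. Finally, $|x|>|c|$ for all $c\in K$.
\end{proof}

\begin{lemma}\label{subst}
Let $u,w\in P^*$ have the same non-zero degree. Then $\bP$ has an automorphism $\sigma$ which fixes $K$ pointwise, preserves degrees and sends $u$ to $w$. In particular, $\sigma(c+\fm)=c+\fm$ for all $c\in K$.
\end{lemma}
\begin{proof}
Inverting $u$ and $w$ if necessary, we may assume that their degree $e$ is positive. Write $u=cx^e(1+\varepsilon)$ with $c\in K^*$ and $\varepsilon\in\fm$. As $K^*$ is divisible, there is a homomorphism $r\mapsto c^r$ from $\mathbb{Q}$ to $K^*$ with $c^1=c$. Using the binomial series, put
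$$u^r:=c^rx^{er}(1+\varepsilon)^r,\qquad \sigma_u\Big(\sum a_rx^r\Big):=\sum a_ru^r.$$
For all sufficiently divisible $n$, the series $u^{-1/(en)}$ is a uniformizer of $K((x^{-1/n}))$, so $\sigma_u$ maps $K((x^{-1/(en)}))$ isomorphically onto $K((x^{-1/n}))$. Therefore $\sigma_u$ is a field automorphism of $P$ over $K$. It multiplies degrees by $e$, so it preserves $\fm$ and $\cO_P$. Take $\sigma=\sigma_w\sigma_u^{-1}$.
\end{proof}

For $s\in K$, let $\tau_s$ be the automorphism $\sigma_{x+s}$ from this proof (with $1^r=1$), and put $\Delta_s:=\tau_s-\mathrm{id}$. If $f:K\to K$ is $\bK$-definable, then $\Delta_s(f(x))=f(x+s)-f(x)$. From $\Delta_sx^r=rsx^{r-1}+\cdots$ we get the following.

\begin{lemma}\label{diff}
If $\rho\in P$ has leading term $cx^\alpha$ with $\alpha\neq0$, and $s\in K^*$, then $\Delta_s\rho$ has leading term $c\alpha sx^{\alpha-1}$.\qed
\end{lemma}

\section{The proof}\label{secproof}

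Let $\cK$ be as in Theorem \ref{main}. Let $\kappa$ be an infinite cardinal bounding the size of its language, and call a set \emph{small} if its cardinality is at most $\kappa$.

\subsection{Standard reductions}

An elementary extension of $\bK$ induces an elementary extension of $\cK$, which again satisfies the hypotheses of Theorem \ref{main}. The conclusion descends from such an extension, because ``some instance of this formula defines this set'' is a first-order statement. So the following costs nothing.

\begin{assumption}
The structure $\bK$, and hence $\cK$, is $\kappa^+$-saturated. In particular, $K$ is not small.
\end{assumption}

Let $\cP\succ\cK$ be the corresponding reduct of $\bP$. The operator $\acl$ is always computed in $\cP$. It has the exchange property, and $\acl(K)=K$. By strong minimality, a $\cK$-definable set $D\subseteq K$ is cofinite if $x\in D(P)$ and finite otherwise, and ``there are infinitely many'' is first-order expressible in $\cK$.

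Local modularity enters only through the following textbook criterion, valid in any sufficiently saturated strongly minimal structure. Its hypothesis says that the localization of the pregeometry at $A$ is modular. See \cite[Lemma 8.1.13 and Theorem 8.2.11]{Ma02}, or \cite[Chapter 2]{Pi}.

\begin{theorem}\label{modular}
Suppose there is a small non-empty $A\subseteq K$ with the following property: for every small algebraically closed $C$ with $A\subseteq C\subseteq K$, every $a\in K\setminus C$ and every $b\in\acl(Ca)$, there is $c\in C$ such that $b\in\acl(Aac)$. Then $\cK$ is locally modular.
\end{theorem}

\subsection{Slopes at infinity}

\begin{definition}
\begin{itemize}
\item A \emph{branch} is an element of $E:=\acl(Kx)\subseteq P$.
\item An element $\lambda\in K$ is a \emph{slope} if $\phi/x\in\lambda+\fm$ for some branch $\phi$. We write $S$ for the set of slopes.
\item We write $F$ for the set of those $\lambda\in K$ for which $a\mapsto\lambda a$ is $\cK$-definable.
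\end{itemize}
\end{definition}

Note that $E$ is an additive group containing $K$, and that $F$ is a subfield of $K$.

\begin{prop}\label{many}
The set $S$ is not small.
\end{prop}
\begin{proof}
We assume that $S$ is small and show that $\cK$ is locally modular.

\smallskip
\noindent\textbf{Claim.} \emph{Every branch has the form $\lambda x+\mu$ with $\lambda,\mu\in K$.}
\smallskip

Suppose not. Then there is a branch $\phi=\lambda x+\mu+\rho$, where $\rho$ has leading term $cx^\alpha$ with $\alpha\neq0,1$. Write $\alpha-1=m/n$ with integers $m\neq0$ and $n>0$.

Let $s\in K^*$. Since $\tau_s(E)=\acl(K,x+s)=E$, the series
$$\psi_s:=\Delta_s\phi-\lambda s=\Delta_s\rho$$
is a branch. By Lemma \ref{diff}, its leading term is $c\alpha sx^{m/n}$. In particular $\psi_s\notin K$, so $\acl(K\psi_s)=E$ by exchange.

Lemma \ref{subst} gives $\sigma$ with $\sigma(\psi_1)=\psi_s$. Then $\sigma(E)=E$, so $\sigma(x)$ is a branch of degree $1$, and its leading coefficient $\gamma$ is a slope. Applying $\sigma$ to $\psi_1^n/x^m\in(c\alpha)^n+\fm$ yields $(c\alpha s)^n/\gamma^m=(c\alpha)^n$, that is,
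$$s^n=\gamma^m.$$
The integers $m,n$ do not depend on $s$, and $\gamma$ lies in the small set $S$. Hence $K^*$ is small. This contradiction proves the Claim.

\smallskip
By the Claim, $\lambda x\in E$ for all $\lambda\in S$. Choose a small non-empty $A\subseteq K$ such that $+$ is defined over $A$ and $\lambda x\in\acl(Ax)$ for all $\lambda\in S$. Let $C,a,b$ be as in Theorem \ref{modular}. By strong minimality, the map fixing $C$ and sending $a$ to $x$ is elementary in $\cP$. It extends to an elementary map sending $b$ to some $\phi\in\acl(Cx)$.

By the Claim, $\phi=\lambda x+\mu$ with $\lambda\in S$ and $\mu\in K$. Then $\mu\in\acl(Cx)$, while $x\notin\acl(C\mu)\subseteq K$. By exchange, $\mu\in C$. As $\phi\in\acl(Ax\mu)$, we get $b\in\acl(Aa\mu)$, and Theorem \ref{modular} applies.
\end{proof}

\subsection{A Liouville theorem}

\begin{prop}\label{liouville}
If $f:K\to K$ is $\cK$-definable and has no poles, then $f(x)\in K[x]$.
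\end{prop}
\begin{proof}
Write $f(x)=p+\rho$, where $p\in K[x]$ and no exponent of $\rho$ is a non-negative integer. Suppose that $\rho\neq0$, and take a positive integer $k>\deg f(x)$. Then $\Delta_1^kp=0$. By Lemma \ref{diff}, the series $\Delta_1^k\rho$ is non-zero, of degree $\deg\rho-k<0$. So the $\cK$-definable function
$$g(a):=\sum_{j=0}^k(-1)^{k-j}\binom{k}{j}f(a+j)$$
satisfies $g(x)=\Delta_1^k\rho\in\fm\setminus\{0\}$.

Since $g(x)\in\cO_P$, Lemma \ref{infinity} shows that $g$ takes values in $\cO_K$ outside a bounded set. Like $f$, the function $g$ has no poles. Thus $g(K)$ is bounded, and by strong minimality it is finite. But then $g(x)\in K$, which is impossible because $K\cap\fm=\{0\}$.
\end{proof}

\subsection{Definability of multiplication}

\begin{prop}\label{newton}
Every slope is algebraic over the field $F$.
\end{prop}
\begin{proof}
Let $\phi$ be a branch with $\phi/x\in\lambda+\fm$. There is a $\cK$-definable set $X\subseteq K^2$ with finite vertical sections such that $(x,\phi)\in X(P)$. By Lemma \ref{curve}(1), a non-zero polynomial $H$ vanishes on $X$, and hence on $X(P)$. Let $d$ be its total degree, $H_d$ its homogeneous part of degree $d$, and $\lambda_1,\ldots,\lambda_r$ the distinct roots of the non-zero polynomial $H_d(1,T)$. Dividing $H(x,\phi)=0$ by $x^d$ and reducing modulo $\fm$ gives $H_d(1,\lambda)=0$. Say $\lambda=\lambda_1$.

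\smallskip
\noindent\textbf{Claim.} \emph{For each $q\in\mathbb{Z}\setminus\{\lambda_1,\ldots,\lambda_r\}$ there are $m_1,\ldots,m_r\in\{0,\ldots,d\}$ such that $m_1\geqslant1$ and}
$$\nu:=\sum_{i=1}^r\frac{m_i}{\lambda_i-q}\in F.$$

We intersect $X$ with the lines of direction $(1,q)$. Put
$$X_t:=\{u\ |\ (u,qu+t)\in X\},\qquad f(t):=\sum_{u\in X_t}u,$$
the empty sum being $0$. The polynomial $G(U,T):=H(U,qU+T)$ has total degree $d$, and its coefficient of $U^d$ is $H_d(1,q)\neq0$. The elements of $X_t$ are roots of $G(U,t)$, so there are at most $d$ of them. As $q$ is an integer, $f$ is $\cK$-definable. By Lemma \ref{curve}(2), $f$ has no poles.

We now compute $f(x)$, which is the sum of the elements of $X_x\subseteq P$. Let $u\in X_x$. Then $\deg u\leqslant1$, since otherwise $u^d$ would have larger degree than all other monomials in $G(u,x)=0$. So $u/x\in\gamma+\fm$ for some $\gamma\in K$. Dividing $H(u,qu+x)=0$ by $x^d$ and reducing modulo $\fm$ gives $H_d(\gamma,q\gamma+1)=0$. Therefore
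$$\gamma=0\qquad\text{or}\qquad\gamma=\frac1{\lambda_i-q}\ \text{ for some }i.$$
Let $m_i$ be the number of $u\in X_x$ for which $\gamma=1/(\lambda_i-q)$. Then $f(x)/x\in\nu+\fm$.

By Proposition \ref{liouville}, $f(x)=\nu x+\mu$ for some $\mu\in K$. For each $s\in K$ we obtain $f(x+s)-f(x)=\nu s$. So for $s,b\in K$,
$$b=\nu s\iff f(a+s)-f(a)=b\ \text{ for infinitely many }a\in K.$$
This shows that $\nu\in F$.

To see that $m_1\geqslant1$, note that $w:=\phi-qx$ has leading term $(\lambda-q)x$. Lemma \ref{subst} gives $\sigma$ with $\sigma(w)=x$. Then $u:=\sigma(x)$ satisfies
$$(u,qu+x)=(\sigma(x),\sigma(\phi))\in X(P),\qquad \frac ux=\sigma\Big(\frac xw\Big)\in\frac1{\lambda-q}+\fm.$$
The Claim is proved.

\smallskip
There are only finitely many possible tuples $(m_1,\ldots,m_r)$, so one of them occurs for infinitely many $q$. The corresponding rational function
$$R(T):=\sum_{i=1}^r\frac{m_i}{\lambda_i-T}$$
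has a pole at $\lambda$ and maps infinitely many integers into $F$. Let $\theta$ be a field automorphism of $K$ over $F$. Applying $\theta$ to the coefficients of $R$ does not change the values at these integers, so it does not change $R$. Hence $\theta(\lambda)$ is one of the finitely many poles of $R$. Since $K$ is algebraically closed, it follows that $\lambda$ is algebraic over $F$.
\end{proof}

\begin{theorem}\label{mult}
Multiplication is $\cK$-definable.
\end{theorem}
\begin{proof}
By Propositions \ref{many} and \ref{newton}, the field $F$ is not small. There are only $\kappa$ formulas, so infinitely many of the maps $a\mapsto\lambda a$ are defined by instances of a single formula. Let $(g_z)_{z\in Z}$ be the $\cK$-definable family of all additive maps $K\to K$ defined by instances of this formula.

Each $g_z$ is $K$-linear. Indeed, by Lemma \ref{curve}(1), a non-zero polynomial $H$ vanishes on its graph. If the graph contained two $K$-independent vectors $v,w$, then $H(iv+jw)=0$ for all $i,j\in\mathbb{Z}$, which would force $H=0$.

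The set $\Lambda:=\{g_z(1)\ |\ z\in Z\}$ is $\cK$-definable and infinite. So it is cofinite, and $\Lambda+\Lambda=K$. Therefore
$$ab=c\iff(\exists z,z'\in Z)\ \big(g_z(1)+g_{z'}(1)=a\ \wedge\ g_z(b)+g_{z'}(b)=c\big),$$
and the right-hand side is a formula of $\cK$.
\end{proof}

\subsection{Bi-interpretability with the field}\label{secbi}

Call a set or a function \emph{constructible} if it is definable in $(K,+,\cdot)$. By Theorem \ref{mult}, constructible sets are $\cK$-definable. It remains to prove the converse.

\begin{lemma}\label{unary}
Every $\cK$-definable function $f:K\to K$ is constructible.
\end{lemma}
\begin{proof}
By Lemma \ref{curve}(1), there are polynomials $p_0,\ldots,p_n$ in one variable, with $n\geqslant1$ and $p_n\neq0$, such that $\sum_ip_if^i=0$ on $K$. The function $g:=p_nf$ is $\cK$-definable and satisfies
$$g^n+\sum_{i<n}p_ip_n^{n-1-i}g^i=0.$$
By Lemma \ref{curve}(2), $g$ has no poles. By Proposition \ref{liouville}, $g(x)=p(x)$ for some polynomial $p$. The $\cK$-definable set $\{a\ |\ g(a)=p(a)\}$ is then cofinite, so $f=p/p_n$ outside a finite set.
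\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction on $n$ that every $\cK$-definable subset of $K^n$ is constructible. For $n=1$ this is strong minimality.

Let $D\subseteq K\times K^n$ be $\cK$-definable. By induction, each section $D_t\subseteq K^n$ is constructible. As $K$ is uncountable, there is a formula $\chi(y,z)$ in the language of rings such that the set
$$T:=\{t\in K\ |\ D_t=\chi(K^n,z)\text{ for some tuple }z\}$$
is infinite. This set is $\cK$-definable, hence cofinite.

Algebraically closed fields eliminate imaginaries (see \cite[Section 3.2]{Ma02}). So there is a constructible map $\pi$, with values in some $K^m$, such that $\pi(z)=\pi(z')$ if and only if $\chi(K^n,z)=\chi(K^n,z')$. For $t\in T$ put $c(t):=\pi(z)$, where $z$ is any tuple with $D_t=\chi(K^n,z)$. For $t\notin T$ put $c(t):=0$. The map $c:K\to K^m$ is $\cK$-definable, so it is constructible by Lemma \ref{unary}. For $t\in T$ we have
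$$(t,y)\in D\iff\exists z\ \big(\pi(z)=c(t)\ \wedge\ \chi(y,z)\big).$$
The finitely many remaining sections are constructible as well, and hence so is $D$.
\end{proof}

\section{Other settings}\label{secbeyond}

We end with three comments on the scope of the argument.

\begin{remark}
\begin{enumerate}
\item Every algebraically closed field of characteristic $0$ carries a non-trivial valuation, for instance an extension of a $p$-adic valuation of $\mathbb{Q}$. All reducts of the pure field are strongly minimal. So the argument also covers trivially valued fields, and it reproves the theorem of Marker and Pillay \cite{MaPi}.

\item The residue characteristic plays no role, because no series is required to converge. On the other hand, the assumption that $K$ has characteristic $0$ is used repeatedly, beginning with Theorem \ref{puiseux} and Lemma \ref{diff}. For positive characteristic, see \cite{HOP}.

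\item It is asked in \cite{KR} whether Theorem \ref{main} extends to $C$-minimal expansions of $\bK$. Our proof does not address this question. It depends on two features of the pure valued field: definable curves lie in algebraic curves, and $\bP$ is an elementary extension of $\bK$ on which the substitutions of Lemma \ref{subst} act as automorphisms.
\end{enumerate}
\end{remark}

\end{document}
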